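\documentclass[10pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\geo}{{\mathrm{geo}}}
\newcommand{\triang}{\mathcal{T}}
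\newcommand{\SAS}{\mathcal{S\mkern-2.5mu A}}
\newcommand{\TAS}{T\mkern-2mu\mathcal{AS}}
\newcommand{\PSLC}{PSL(2,\CC)}
\newcommand{\Proofpart}[2]{\par\smallskip\noindent\textbf{#1~#2}\ }

\begin{document}

\title[The asymptotic expansion of the 3D-index]{Circle-valued angle structures and the asymptotic expansion of the 3D-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the meromorphic 3D-index of Garoufalidis and Kashaev, evaluated at trivial peripheral holonomy, has a complete asymptotic expansion as $q\to1$. The theorem applies to every geometric ideal triangulation and hence, by recent work of Ge, to every orientable cusped hyperbolic 3-manifold. Only finitely many frequencies occur, and each is the volume of a solution, possibly degenerate, of Thurston's edge equations. We use this to settle the asymptotic conjecture of Hodgson, Kricker and Siejakowski. Their formula holds for the knots $4_1$ and $5_2$, but it is false in general, because representations which are not boundary-parabolic also contribute. Finally, we prove a volume conjecture for the 3D-index on a class of manifolds which includes all those glued from regular ideal tetrahedra and octahedra.
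\end{abstract}

\maketitle
\tableofcontents

%==============================================================================
\section{Introduction}

This article concerns the limit $q\to1$ of the \emph{3D-index}, an invariant of 3-manifolds which originates in the work of Dimofte, Gaiotto and Gukov \cite{DGG} and which Garoufalidis and Kashaev \cite{GK} recast as a state integral. Hodgson, Kricker and Siejakowski \cite{HKS1,HKS2} identified the domain of this integral with a space of Luo's circle-valued angle structures \cite{Luo}, and conjectured a formula for its asymptotics. We first recall the integral and the conjecture, and then state our results.

Let $M$ be a compact, connected, oriented 3-manifold bounded by $k\geq1$ tori, and let $\triang$ be an ideal triangulation of $M$ with $N$ tetrahedra. We write $Q(\triang)$ for the set of normal quadrilateral types, and $\square\to\square'\to\square''$ for their cyclic order in a tetrahedron. If $c$ is an edge or a peripheral curve, the integers $G(c,\square)$ are the exponents in its gluing equation, and for a function $z\colon Q(\triang)\to\CC^*$ we set
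\[
 H_c(z)=\prod_{\square\in Q(\triang)}z(\square)^{G(c,\square)} .
\]
The space $\SAS_0(\triang)$ of \emph{peripherally trivial circle-valued angle structures} consists of the functions $\omega\colon Q(\triang)\to S^1$ with $\omega(\square)\omega(\square')\omega(\square'')=-1$ in each tetrahedron and $H_c(\omega)=1$ for all edges and peripheral curves. By \cite[Theorems~1.3 and~1.4]{HKS2}, its components are tori $\Omega_\sigma$ of dimension $d=N-k$, indexed by the obstruction classes $\sigma\in H^2(M,\partial M;\ZZ_2)$.

We assume throughout that $\triang$ carries a strict angle structure $\alpha=\pi a$ with vanishing peripheral angle-holonomy. This holds when $\triang$ is a geometric triangulation of a cusped hyperbolic manifold, and according to a recent preprint of Ge \cite[Theorem~1.1]{Ge} every cusped hyperbolic 3-manifold has one.

\begin{definition}
For $\Real\kappa>0$ put $q=e^{-1/\kappa}$ and
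\[
 G_q(u)=\frac{(-q/u;q)_\infty}{(u;q)_\infty},\qquad
 c_q=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty},\qquad\text{where }(u;q)_\infty=\prod_{n\geq0}(1-uq^n).
\]
With $d\omega$ the invariant probability measure on $\Omega_\sigma$, we define
\begin{equation}\label{eq:index}
 \I_\sigma(\kappa)=\int_{\Omega_\sigma}c_q^N\prod_{\square\in Q(\triang)}G_q\bigl(q^{a(\square)}\omega(\square)\bigr)\,d\omega .
\end{equation}
The component containing $e^{i\alpha}$ is denoted by $\Omega^\geo$, and the integral over it by $\I_M(\kappa)$.
\end{definition}

The function $\I_M$ is the meromorphic 3D-index at trivial peripheral holonomy \cite[\S1.2]{HKS1}, so it is a topological invariant \cite{GK}.

\subsection{The asymptotic conjecture}

Suppose that $M$ is hyperbolic with one cusp. Let $\mathcal X^\geo$ be the set of conjugacy classes of irreducible boundary-parabolic representations $\pi_1(M)\to\PSLC$ whose obstruction class is that of the hyperbolic structure. The conjecture of \cite[\S1.3]{HKS1} says that if $\mathcal X^\geo$ is finite, then
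\begin{equation}\label{eq:conjecture}
 \I_M(\kappa)=\beta\kappa+\sqrt\kappa\sum_{\substack{[\rho]\in\mathcal X^\geo\\ \rho\text{ non-real}}}\mathcal C_\rho\,e^{i\kappa\Vol(\rho)}+o(1)
 \qquad\text{as }\kappa\to+\infty,
\end{equation}
with explicit constants $\beta$ and $\mathcal C_\rho$. Determining which representations occur here was the motivation for \cite{HKS2}.

The evidence for \eqref{eq:conjecture} consists of numerical experiments and a formal stationary phase calculation. Garoufalidis and Wheeler \cite{GW} made further experiments and conjectures. They recognised the linear coefficient as a period, and observed exponential growth, governed by the hyperbolic volume, for complex $\kappa$. There are rigorous results for related state integrals, see for instance \cite{Wong}, but we know of no general theorem on the asymptotics of \eqref{eq:index}. The difficulty is that the phase of this integral is the volume functional, which has infinite derivative wherever some $\omega(\square)$ equals $\pm1$. These singular loci cannot be ignored, since they produce the largest term in \eqref{eq:conjecture}.

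\subsection{General form of the expansion}

A \emph{shape assignment} is a function $z\colon Q(\triang)\to\CC\setminus\{0,1\}$ with $z(\square')=1/(1-z(\square))$. Its volume $\Vol(z)$ is the sum over the tetrahedra of the Bloch--Wigner dilogarithms $D(z(\square))$. Recall that $D$ is continuous on $\CC\cup\{\infty\}$, vanishes on $\RR\cup\{\infty\}$, and has maximum $v_3=1.0149\ldots$

\begin{definition}
An \emph{asymptotic solution over $\Omega_\sigma$} is a sequence $z^n$ of shape assignments such that each $z^n(\square)$ converges in $\CC\cup\{\infty\}$, the functions $z^n/|z^n|$ converge to a point $\omega\in\Omega_\sigma$, and $H_E(z^n)\to1$ for every edge $E$. We say that it \emph{lies over} $\omega$, and we call $\lim\Vol(z^n)$ its \emph{volume}. It is \emph{degenerate} if some shape tends to $0$, $1$ or $\infty$. Otherwise its limit solves Thurston's edge equations, and is called a \emph{solution over $\Omega_\sigma$}. The set of volumes of all asymptotic solutions over $\Omega_\sigma$ is denoted by $\V_\sigma$.
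\end{definition}

Our main theorem makes no finiteness or smoothness assumption on the character variety, and allows any number of cusps.

\begin{theorem}\label{thm:expansion}
For every obstruction class $\sigma$, the set $\V_\sigma$ is finite. There are unique complex numbers $c_{v,r,l}$, indexed by $v\in\V_\sigma$, $r\in\QQ$ and $l\in\ZZ_{\geq0}$, such that for every $p>0$ only finitely many of those with $r\geq-p$ are non-zero, and
\begin{equation}\label{eq:expansion}
 \I_\sigma(\kappa)=\sum_{v}\ \sum_{r\geq-p}\ \sum_{l}c_{v,r,l}\,e^{i\kappa v}\,\kappa^r(\log\kappa)^l+o(\kappa^{-p})
 \qquad\text{as }\kappa\to+\infty .
\end{equation}
\end{theorem}

We refer to the numbers $v$ as \emph{frequencies}. For $\I_M$, uniqueness shows that all terms of the expansion are topological invariants.

\subsection{Which representations contribute}

In Section~\ref{sec:coefficients} we compute the coefficients in the non-degenerate cases. We call a solution $z$ \emph{simple} if none of its shapes is real and the Hessian of the volume on $\SAS_0(\triang)$ is invertible at $z/|z|$. Every positively oriented solution is simple. A point of $\SAS_0(\triang)$ is \emph{$\ZZ_2$-taut} if its values in each tetrahedron are $-1,1,1$ in some order. It is \emph{regular} if the real edge equations over it are uniformly transverse, in the sense of Definition~\ref{def:regular}. The constants $\mathcal C(z)\neq0$ and $\beta(\omega)\geq0$ below are given by \eqref{eq:C} and \eqref{eq:beta}; for $k=1$, the former is the constant predicted in \cite{HKS1}.

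\begin{theorem}\label{thm:coefficients}
Fix a component $\Omega_\sigma$.
\begin{enumerate}[(i)]
\item Suppose that every asymptotic solution of volume $v$ converges to a simple solution. Then there are finitely many solutions $z$ of volume $v$, and the terms of frequency $v$ in \eqref{eq:expansion} form a series
\[
 e^{i\kappa v}\kappa^{k/2}\Bigl(\sum_{\Vol(z)=v}\mathcal C(z)+c_1\kappa^{-1}+c_2\kappa^{-2}+\dotsb\Bigr).
\]
\item Suppose that $k=1$, that all $\ZZ_2$-taut points of $\Omega_\sigma$ are regular, and that every asymptotic solution over any other point of $\Omega_\sigma$ converges to a simple solution. Then
\[
 \I_\sigma(\kappa)=\kappa\sum_{\omega\ \ZZ_2\text{-taut}}\beta(\omega)+\sqrt\kappa\sum_{z\text{ simple}}\mathcal C(z)\,e^{i\kappa\Vol(z)}+O(\kappa^{-1/2}).
\]
\end{enumerate}
\end{theorem}

In Section~\ref{sec:examples} we deduce \eqref{eq:conjecture} for the knots $4_1$ and $5_2$. We also explain why the linear terms found in \cite{HKS1} and in \cite{GW} disagree, a question left open in \cite{GW}: the series studied there is the average of $\I_\sigma$ over all obstruction classes.

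There is an essential difference between Theorem~\ref{thm:coefficients} and the conjecture. The condition $z/|z|\in\SAS_0(\triang)$ only says that the peripheral holonomies $H_\gamma(z)$ are positive real numbers, and they need not equal~$1$. Such incomplete solutions do occur.

\begin{theorem}\label{thm:counterexample}
Let $M_n$ be the $n$-fold cyclic cover of the figure-eight knot complement, where $n\geq34$, and let $V_n$ be the volume of the corresponding closed branched cover of $S^3$. Then $M_n$ has one cusp, its set $\mathcal X^\geo$ is finite, and no boundary-parabolic representation of $\pi_1(M_n)$ has volume $V_n$. Nevertheless, the coefficient of $\sqrt\kappa\,e^{i\kappa V_n}$ in the expansion of $\I_{M_n}$ is non-zero. Hence \eqref{eq:conjecture} fails for $M_n$, for any choice of the constants and even with error $o(\sqrt\kappa)$.
\end{theorem}

\subsection{Application to the hyperbolic volume}

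When $\kappa$ leaves the real axis, one expects the highest frequency to dominate exponentially. We write $z^\geo$ for the shapes of the complete structure.

\begin{theorem}\label{thm:volume}
Let $\triang$ be a geometric triangulation of a cusped hyperbolic manifold $M$, and suppose that every degenerate asymptotic solution over $\Omega^\geo$ has volume less than $\Vol(M)$. Then there is $\phi_0>0$ such that, on each ray $\arg\kappa=-\phi$ with $0<\phi<\phi_0$,
\begin{equation}\label{eq:volume}
 \I_M(\kappa)=\mathcal C(z^\geo)\,\kappa^{k/2}e^{i\kappa\Vol(M)}\bigl(1+O(|\kappa|^{-1})\bigr),
 \qquad\text{so that}\qquad
 \lim\frac{\log|\I_M(\kappa)|}{|\Imag\kappa|}=\Vol(M).
\end{equation}
A triangulation satisfying these hypotheses exists in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ has an ideal triangulation with $N$ tetrahedra and $\Vol(M)>(N-1)v_3$;
\item $M$ is glued from regular ideal tetrahedra and regular ideal octahedra.
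\end{enumerate}
If $M$ is glued from regular ideal tetrahedra alone, we may take $\phi_0=\pi/2$.
\end{theorem}

Every compact oriented 3-manifold with empty or toroidal boundary is a Dehn filling of a manifold of type~(b) \cite{CT}. For $k=1$, the number $|\mathcal C(z^\geo)|$ is expressed in \cite[\S1.5]{HKS1} through the 1-loop invariant, which Ming and Wu \cite{MW} have identified with the adjoint Reidemeister torsion.

We do not prove \eqref{eq:volume} for all cusped hyperbolic manifolds, and we do not determine in general which degenerate asymptotic solutions contribute to \eqref{eq:expansion}. Such solutions need not come from representations of $\pi_1(M)$, so volume rigidity does not apply to them.

All four theorems rest on one observation. Since $\omega(\square)\omega(\square')\omega(\square'')=-1$, one of the three values is always far from $1$. If we Fourier expand the weight of a tetrahedron while keeping that value fixed, the singular phase is replaced by an analytic phase in one extra real variable, with bounded derivatives of order two and higher. The singularities of the volume functional thereby move to infinity, where subanalytic geometry controls them.

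%==============================================================================
\section{Preliminaries on angle structures, volumes and oscillatory integrals}

\subsection{Coordinates on a component}

For an edge or peripheral curve $c$, the leading--trailing deformation is the vector $l_c(\square)=G(c,\square'')-G(c,\square')$. The vectors $l_E$ attached to the edges span the tangent space $\TAS_0(\triang)$ of $\SAS_0(\triang)$; see \cite[\S4]{FG} and \cite[\S2.3]{HKS2}. We fix edges $E_1,\dotsc,E_d$ whose vectors form a basis. Given a component $\Omega$ and a base point $\omega_0\in\Omega$, the map
\[
 \RR^d\to\Omega,\qquad t\mapsto\omega(t)=\omega_0\exp\bigl(i(t_1l_{E_1}+\dotsb+t_dl_{E_d})\bigr)
\]
is a covering, and $d\omega$ pulls back to $\nu\,dt$ for a constant $\nu>0$. When $k=1$ we have $(2\pi)^d\nu=|H_1(\hat M;\ZZ_2)|$, where $\hat M$ is the end compactification \cite[\S1.2]{HKS1}. We write $P(t)$ for the integrand of \eqref{eq:index} at $\omega(t)$.

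Every component contains a $\{\pm1\}$-valued point \cite[Proposition~3.21]{HKS2}, and we take $\omega_0$ to be such a point unless we say otherwise. Changing $a$ by an element of $\TAS_0(\triang)$ translates $t$ by a complex vector. By Cauchy's theorem this does not change $\I_\sigma$, as long as $a$ stays positive. We may therefore assume that \emph{$a$ is rational}.

Choose one quad $\square_j$ in each tetrahedron. Since $|z(\square)z(\square')z(\square'')|=1$, every shape assignment satisfies
\begin{equation}\label{eq:duality}
 \sum_{j=1}^N\Bigl(l_E(\square_j)\log|z(\square_j')|-l_E(\square_j')\log|z(\square_j)|\Bigr)=-\log|H_E(z)| .
\end{equation}
In particular, each $\log|H_E|$ is a linear combination of $\log|H_{E_1}|,\dotsc,\log|H_{E_d}|$.

\subsection{Volumes of representations}

We write $\Lambda$ for the Lobachevsky function, so that $D(z)=\Lambda(\arg z)+\Lambda(\arg z')+\Lambda(\arg z'')$.

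\begin{proposition}[Francaviglia \cite{Fr}]\label{prop:rigidity}
Let $\rho\colon\pi_1(M)\to\PSLC$ be a representation, and map the ideal vertices of the universal cover of $\triang$ equivariantly to $\partial\mathbb H^3$. Then $\Vol(\rho)$ is the sum of the signed volumes of the $N$ straightened tetrahedra. If $M$ is hyperbolic, then $\Vol(\rho)\leq\Vol(M)$, with equality only if $\rho$ is conjugate to the holonomy of the complete structure.
\end{proposition}

The cusp groups of the complete structure have unique fixed points. So in a geometric triangulation, $z^\geo$ is the only solution of the edge equations with volume at least $\Vol(M)$.

\begin{lemma}\label{lem:large-volume}
If $\rho$ is boundary-parabolic and $\Vol(\rho)>(N-1)v_3$, where $N$ is the number of tetrahedra in some ideal triangulation of $M$, then that triangulation is geometric and $\Vol(\rho)=\Vol(M)$.
\end{lemma}

\begin{proof}
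Each straightened tetrahedron has volume at most $v_3$, so all of them have positive volume. Their shapes satisfy the multiplicative edge and completeness equations. The angle sums around the $N$ edges are positive multiples of $2\pi$ with total $2\pi N$, so each equals $2\pi$. The shapes therefore define a complete hyperbolic structure \cite{Th}, and Mostow--Prasad rigidity finishes the proof.
\end{proof}

\subsection{Oscillatory integrals with subanalytic phase}

In this paper \emph{subanalytic} means globally subanalytic, that is, definable in the o-minimal structure $\RR_{\mathrm{an}}$; see \cite{DM}. This class contains the semialgebraic functions, and the restrictions to compact semialgebraic sets of functions analytic near them. It is closed under composition and first-order definitions. It does not contain the logarithm, but if $f>0$ is subanalytic then so is the restriction of $\log f$ to any subanalytic set on which $\log f$ is bounded. A subanalytic subset of $\RR$ is a finite union of points and intervals.

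Expansions of the form \eqref{eq:expansion} with finitely many frequencies are unique, because a non-zero finite sum $\sum c_ve^{i\kappa v}$ does not tend to $0$. The following way of producing them is standard; compare \cite{CCMRS}.

\begin{lemma}\label{lem:oscillatory}
Let $X\subset\RR^n$ and $S\colon X\to\RR$ be subanalytic, with $S$ bounded. Let $f\colon X\to\CC$ be integrable, with subanalytic real and imaginary parts. Then $\int_Xe^{i\kappa S}f$ has an expansion of the form \eqref{eq:expansion}, whose frequencies form a finite subset of the closure of $S(X)$.
\end{lemma}

\begin{proof}
The integral equals $\int_\RR e^{i\kappa v}\,d\mu(v)$, where $\mu(v)=\int_{\{S\leq v\}}f$. The function $\mu$ has bounded variation and is locally constant off the closure of $S(X)$. By the theorem of Comte, Lion and Rolin \cite{CLR}, see also \cite{CM}, a parametric integral of a subanalytic function is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions.

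A subanalytic function of one variable is analytic off a finite set and has convergent one-sided Puiseux expansions. Hence $\mu$ is analytic off a finite set, and at an exceptional point $v$ each of the functions $s\mapsto\mu(v\pm s)$ is, for small $s>0$, a polynomial in $\log s$ whose coefficients are convergent Puiseux series. For any $m$, it follows that $d\mu$ is the sum of a compactly supported $C^m$ density, finitely many atoms, and finitely many multiples of one-sided densities $\chi(s)s^{r-1}(\log s)^l\,ds$. Here $r\in\QQ_{>0}$, and $\chi$ is a smooth cutoff equal to $1$ near $0$. The first summand contributes $O(\kappa^{-m})$, and
\[
 \int_0^\infty e^{\pm i\kappa s}\chi(s)s^{r-1}(\log s)^l\,ds
 =\frac{\partial^l}{\partial r^l}\Bigl(\Gamma(r)e^{\pm i\pi r/2}\kappa^{-r}\Bigr)+O(\kappa^{-\infty}).\qedhere
\]
\end{proof}

%==============================================================================
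\section{The state integral as an oscillatory integral}\label{sec:oscillatory}

In this section we rewrite the integrand $P$, first for one tetrahedron and then for the whole triangulation. We allow complex $\kappa$, as this will be needed in Section~\ref{sec:volume}, and we write
\[
 \kappa=Ke^{-i\phi},\qquad h=1/\kappa,\qquad K>0 .
\]
Except in Lemma~\ref{lem:EM}, we assume that $0\leq\phi\leq\frac1{10}$, and all estimates are uniform in $\phi$.

\subsection{The phase of one tetrahedron}

Let $L(\zeta)$ be the analytic continuation of $\Li(e^\zeta)$ from the left half-plane to the simply connected domain
\[
 \mathcal D=\CC\setminus\{iy: y\leq0\text{ or }y\geq2\pi\}.
\]
Thus $L'=-\log(1-e^\zeta)$ and $L''=e^\zeta/(1-e^\zeta)$. The inversion formula for the dilogarithm reads $L(\zeta)+L(2\pi i-\zeta)=-\frac12(\zeta-i\pi)^2-\frac{\pi^2}6$.

\begin{lemma}\label{lem:EM}
Fix $c>0$ and $s\in[0,1]$. Suppose that $|\arg h|\leq\frac\pi2-c$, and that the half-line $\zeta-h\RR_{\geq0}$ lies in $\mathcal D$ at distance at least $c$ from $2\pi i\ZZ$. Then, uniformly in $\zeta$ as $h\to0$,
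\[
 \log\,(e^\zeta q^s;q)_\infty\sim\sum_{l\geq0}\frac{B_l(s)}{l!}(-h)^{l-1}L^{(l)}(\zeta)
\]
for a suitable branch of the logarithm, where the $B_l$ are the Bernoulli polynomials.
\end{lemma}

\begin{proof}
Apply the Euler--Maclaurin formula to $-\sum_{n\geq0}L'(\zeta-(n+s)h)$. The remainder after the term $l=p$ is at most a constant times $|h|^{p-1}$ times the integral of $|L^{(p+1)}|$ along the half-line. For $p\geq2$ we have $L^{(p+1)}(\xi)=O(e^{-|\Real\xi|})$ at distance at least $c$ from $2\pi i\ZZ$, so this integral is bounded independently of $\zeta$.
\end{proof}

Put $\Theta=[\frac\pi4,\frac{7\pi}4]$ and $U=\{(x,\theta)\in\CC^2:|\Imag x|<\frac1{10},\ \dist(\theta,\Theta)<\frac1{10}\}$. We define
\[
 g(x,\theta)=\frac{L(\zeta_+)-L(\zeta_-)}{2i},\qquad \zeta_+=-x+i\theta,\quad\zeta_-=-x+i(2\pi-\theta),
\]
and $g_\phi(x,\theta)=e^{-i\phi}g(e^{i\phi}x,\theta)$. For $(x,\theta)\in U$, the two lines $\zeta_\pm(e^{i\phi}x,\theta)+e^{i\phi}\RR$ lie in $\mathcal D$ and stay a definite distance from $2\pi i\ZZ$. For real $x$ and $\theta$, and $z=e^{-x+i\theta}$, we have
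\begin{equation}\label{eq:g-real}
 g=\Imag\Li(z),\qquad \partial_xg=\arg(1-z),\qquad\partial_\theta g=-\log|1-z|,\qquad g-x\,\partial_xg=D(z).
\end{equation}
The inversion formula gives
\begin{equation}\label{eq:reflection}
 g_\phi(x,\theta)=g_\phi(-x,\theta)+x(\theta-\pi).
\end{equation}
On the part of $U$ where $\Real x\geq0$, the function $g_\phi$ and all its derivatives in $x$, $\theta$ and $\phi$ are $O(e^{-|x|/2})$. Together with \eqref{eq:reflection}, this has two consequences on the whole of $U$. The derivatives of $g$ of order at least two are bounded, and
\begin{equation}\label{eq:rotation}
 g_\phi=g-i\phi\,(g-x\,\partial_xg)+O(\phi^2),
\end{equation}
where $g-x\,\partial_xg$ is bounded and has bounded derivatives.

\subsection{The tetrahedral weight}

Let $a,a',a''>0$ have sum $1$. The factor of $P$ belonging to a tetrahedron has the form
\[
 \Psi(\theta,\theta')=c_q\,G_q(q^ae^{i\theta})\,G_q(q^{a'}e^{i\theta'})\,G_q(-q^{a''}e^{-i(\theta+\theta')}).
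\]

\begin{proposition}\label{prop:weight}
For large $K$ there is a holomorphic function $A=A(x,\theta;\kappa)$ on $U$ such that
\begin{equation}\label{eq:weight}
 \Psi(\theta,\theta')=K\sum_{n\in\ZZ}\int_\RR e^{iK\left(x(\theta'+2\pi n)+g_\phi(x,\theta)\right)}A(x,\theta;\kappa)\,dx
\end{equation}
for all $\theta\in\Theta$ and $\theta'\in\RR$. The following statements hold uniformly.
\begin{enumerate}[(i)]
\item $A=O(e^{-\epsilon|x|})$ on $U$, for some $\epsilon>0$.
\item For $\phi=0$ and real $(x,\theta)$, we have $A/A_0\sim1+b_1\kappa^{-1}+b_2\kappa^{-2}+\dotsb$, where $A_0=|z|^{a'}|1-z|^{a-1}$. Each $b_l$ is a polynomial in $z/(1-z)$ and its conjugate, and $b_1=0$ when $\theta=\pi$.
\item For every $C$ there is an $R$ such that the absolute values of the terms of \eqref{eq:weight} with $|\theta'+2\pi n|\geq R$ have sum $O(e^{-CK})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $u=q^ae^{i\theta}$ and $w=q^{a'}e^{i\theta'}$. By \cite[\S2.2, Theorem~2.5(a)]{GK},
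\[
 \Psi(\theta,\theta')=\sum_{m\in\ZZ}w^m\,\frac{(q^{m+2}/u;q^2)_\infty}{(q^mu;q^2)_\infty}.
\]
Put $m=Kx$ and evaluate $\zeta_\pm$ at $(e^{i\phi}x,\theta)$. The summand becomes $e^{iK(x\theta'+g_\phi)}A$, where
\[
 A=e^{-iKg_\phi}\exp(-a'e^{i\phi}x)\,\frac{(e^{\zeta_-}q^{2-a};q^2)_\infty}{(e^{\zeta_+}q^{a};q^2)_\infty}.
\]
We apply Lemma~\ref{lem:EM} with $2h$ in place of $h$, and use $B_l(1-s)=(-1)^lB_l(s)$. The logarithm of the quotient has the uniform expansion
\[
 \sum_{l\geq0}\frac{B_l(a/2)}{l!}(-2h)^{l-1}\bigl((-1)^lL^{(l)}(\zeta_-)-L^{(l)}(\zeta_+)\bigr).
\]
The term $l=0$ is $iKg_\phi$, and the term $l=1$ is $(1-a)\partial_\theta g(e^{i\phi}x,\theta)$. The later coefficients are polynomials in the bounded functions $L''(\zeta_\pm)$. The one with $l=2$ is a multiple of $L''(\zeta_+)-L''(\zeta_-)$, which vanishes at $\theta=\pi$. This proves~(ii), and shows that $|A|$ is comparable to the modulus of $\exp(-a'x+(1-a)\partial_\theta g)$ at the point $(e^{i\phi}x,\theta)$. By \eqref{eq:reflection}, this exponent is $-a'x+O(1)$ for $\Real x\geq0$ and $a''x+O(1)$ for $\Real x\leq0$. This proves~(i), and \eqref{eq:weight} follows by Poisson summation.

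For (iii), move the contour to $\Imag x=\pm\frac1{20}$, choosing the sign of $\theta'+2\pi n$. As $\theta$ is real, \eqref{eq:reflection} shows that $|\Imag g_\phi|$ is bounded there, say by $C'$. The $n$th term is therefore $O(Ke^{K(C'-|\theta'+2\pi n|/20)})$.
\end{proof}

\subsection{Local phases}

Three numbers in $S^1$ with product $-1$ cannot all have argument in $(-\frac\pi3,\frac\pi3)$. Hence every point of $\RR^d$ lies in a chart of the following kind.

\begin{definition}
A \emph{chart} is an open ball $\mathcal B\subset\RR^d$, together with a quad $\square_j$ in each tetrahedron, such that $\omega(t)(\square_j)=e^{i\theta_j(t)}$ for affine functions $\theta_j\colon\overline{\mathcal B}\to\Theta$. Each choice of affine functions $\theta_j'$ with $\omega(t)(\square_j')=e^{i\theta_j'(t)}$ defines a \emph{local phase}
\[
 S\colon\overline{\mathcal B}\times\RR^N\to\RR,\qquad S(t,x)=\sum_{j=1}^N\Bigl(x_j\theta_j'(t)+g\bigl(x_j,\theta_j(t)\bigr)\Bigr).
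\]
We write $S_\phi$ for the same sum with $g_\phi$ in place of $g$, and $z(t,x)$ for the shape assignment with $z_j=z(\square_j)=e^{-x_j+i\theta_j(t)}$.
\end{definition}

Let $\mathbf A$ and $\mathbf A_0$ be the products of the amplitudes $A$ and $A_0$ over all tetrahedra. By \eqref{eq:g-real} and \eqref{eq:rotation}, at real points we have
\begin{equation}\label{eq:modulus}
 \bigl|e^{iKS_\phi(t,x)}\bigr|=\exp\bigl(K\phi\Vol(z(t,x))+O(K\phi^2)\bigr).
\end{equation}
Multiplying the formulas \eqref{eq:weight}, and applying Proposition~\ref{prop:weight}(iii) with a large $C$, we obtain
\begin{equation}\label{eq:local}
 P(t)=K^N\sum_S\int_{\RR^N}e^{iKS_\phi(t,x)}\mathbf A(t,x;\kappa)\,dx+O(e^{-K})\qquad(t\in\mathcal B),
\end{equation}
where the sum runs over a fixed finite set of local phases. By \eqref{eq:g-real} and \eqref{eq:duality},
\begin{equation}\label{eq:gradient}
 \frac{\partial S}{\partial x_j}=\theta_j'(t)+\arg(1-z_j),\qquad
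 \frac{\partial S}{\partial t_i}=-\log|H_{E_i}(z)| .
\end{equation}
So the critical points of local phases are exactly the solutions over the chart, and each such solution is a critical point of just one local phase.

\begin{remark}\label{rem:nonstationary}
The derivatives of $S$ of order at least two are bounded, and by Cauchy's estimates all derivatives of $\mathbf A$ are $O(e^{-\epsilon|x|})$. In particular, the vector field $\nabla S/|\nabla S|^2$ has bounded derivatives wherever $|\nabla S|$ is bounded below. Suppose that $\phi=0$, and that $\psi(t,x)$ has $m$ bounded continuous derivatives and vanishes for $t$ near $\partial\mathcal B$. If $|\nabla S|$ is bounded below on the support of $\psi$, then $m$ integrations by parts give $\iint e^{i\kappa S}\psi\mathbf A\,dx\,dt=O(\kappa^{-m})$.
\end{remark}

%==============================================================================
\section{Asymptotic solutions and the existence of the expansion}\label{sec:expansion}

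In this section $\kappa$ is real. By Remark~\ref{rem:nonstationary}, only the sets
\[
 X_\delta=\{(t,x)\in\overline{\mathcal B}\times\RR^N:|\nabla S(t,x)|\leq\delta\}
\]
matter. They need not be compact. We first describe their limit points, then show that $S$ is subanalytic on them, and finally apply Lemma~\ref{lem:oscillatory}.

\subsection{Almost critical points}

\begin{lemma}\label{lem:limits}
\begin{enumerate}[(i)]
\item Let $S$ be a local phase, and let $p_n=(t_n,x_n)$ satisfy $\nabla S(p_n)\to0$. Then, along a subsequence, $t_n$ tends to a point $t_*$, the sequence $z(p_n)$ is an asymptotic solution over $\omega(t_*)$, and $S(p_n)$ tends to its volume. The set $\V(S)$ of all numbers arising in this way has measure zero.
\item Let $t_*$ lie in a chart. The volume of any asymptotic solution over $\omega(t_*)$ belongs to $\V(S)$, for a local phase $S$ of that chart with $|\theta_j'(t_*)|\leq\pi$ for all $j$.
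\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $t_n\to t_*$ and each coordinate $x_{n,j}$ converges in $[-\infty,\infty]$. By \eqref{eq:gradient}, $z(p_n)$ is an asymptotic solution over $\omega(t_*)$. Let $J$ be the set of indices $j$ with infinite limit. Put $\vartheta_j=\theta_j'$ if the limit is $+\infty$, and $\vartheta_j=\theta_j'+\theta_j-\pi$ if it is $-\infty$. By \eqref{eq:reflection}, near $p_n$ we have
\begin{equation}\label{eq:splitting}
 S=S_J+\sum_{j\in J}x_j\vartheta_j(t)+\sum_{j\in J}g\bigl(|x_j|,\theta_j(t)\bigr),
\end{equation}
where $S_J$ collects the terms of $S$ with $j\notin J$. The last sum and its gradient tend to $0$ along the sequence, while the arguments of $S_J$ converge to a finite point $p_*$.

Since $\partial S/\partial x_j\to0$, we get $\vartheta_j(t_*)=0$ for $j\in J$. Thus the affine functions $\ell_n(t)=\sum_{j\in J}x_{n,j}\vartheta_j(t)$ vanish at $t_*$. Their gradients equal $-\nabla_tS_J(p_*)+o(1)$, and so are bounded. It follows that $\ell_n(t_n)\to0$ and $S(p_n)\to S_J(p_*)$. At $p_*$ we have $\theta_j'=-\partial_xg$ for all $j\notin J$. By \eqref{eq:g-real}, $S_J(p_*)=\sum_{j\notin J}D(z_j)$, which is the volume of the asymptotic solution.

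The functions $\ell_n$ vanish identically on the affine subspace $\{t:\vartheta_j(t)=0\text{ for }j\in J\}$. Hence $p_*$ is a critical point of the smooth function obtained from $S_J$ by restricting $t$ to this subspace. There are finitely many choices for $J$ and the signs, so Sard's theorem completes the proof of~(i).

For (ii), write the shapes as $z^n(\square_j)=\exp(-x_{n,j}+i\theta_{n,j})$ with $\theta_{n,j}\to\theta_j(t_*)$. Choose the local phase with $\theta_j'(t_*)=-\lim\arg(1-z^n(\square_j))$. Replacing $\theta_{n,j}$ by $\theta_j(t_*)$ changes $\log(1-z_j)$ and $D(z_j)$ by $o(1)$, as their $\theta$-derivatives are bounded. So $\nabla S(t_*,x_n)\to0$ by \eqref{eq:gradient}, and the limiting volume is unchanged.
\end{proof}

\begin{lemma}\label{lem:subanalytic}
For all sufficiently small $\delta$, the function $S$ is bounded on $X_\delta$. In the coordinates $t$ and $y_j=e^{-x_j}$, the set $X_\delta$ and the restrictions to it of $S$ and $\nabla S$ are subanalytic.
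\end{lemma}

\begin{proof}
If $S$ were unbounded on every $X_\delta$, there would be a sequence with $\nabla S\to0$ and $|S|\to\infty$, contrary to Lemma~\ref{lem:limits}. The shapes $z_j=y_je^{i\theta_j(t)}$ are subanalytic, hence so are $\arg(1-z_j)$ and $|H_E(z)|$. Since $\log|H_{E_i}|$ is bounded on $X_\delta$, the claims about $X_\delta$ and $\nabla S$ follow from \eqref{eq:gradient}.

To treat $S$, fix the signs of all the $x_j$ and use \eqref{eq:splitting} with $J=\{1,\dotsc,N\}$. The term $g(|x_j|,\theta_j)=\Imag\Li(\min(y_j,y_j^{-1})e^{i\theta_j})$ is subanalytic, because $\Li$ is analytic near the compact sector $\{re^{i\theta}:0\leq r\leq1,\ \theta\in\Theta\}$. As the base point $\omega_0$ is $\{\pm1\}$-valued, the remaining part is
\[
 \sum_jx_j\vartheta_j(t)=\pi\lambda_0(x)+\sum_{i=1}^dt_i\lambda_i(x),
\]
where the $\lambda_i$ are linear forms with integer coefficients. For $i\geq1$ we have $\lambda_i=\partial S/\partial t_i+O(1)$, so $\lambda_i$ is bounded on $X_\delta$. As $S$ is bounded there, so is $\lambda_0$. Each $\lambda_i$ is the logarithm of a Laurent monomial in $y$, and is therefore subanalytic on this part of $X_\delta$.
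\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

By Lemmas~\ref{lem:limits} and~\ref{lem:subanalytic}, the set
\begin{equation}\label{eq:VS}
 \V(S)=\bigcap_{\delta>0}\overline{S(X_\delta)}
\end{equation}
is subanalytic and has measure zero, so it is finite. Finitely many charts cover $\Omega_\sigma$, and Lemma~\ref{lem:limits} shows that $\V_\sigma$ is a finite union of such sets. Hence $\V_\sigma$ is finite.

Fix $p>0$ and an integer $m>N+p$. Choose finitely many semialgebraic $C^m$ functions $\chi$ on $\RR^d$, each with compact support in a chart, whose translates under the period lattice sum to~$1$. Products of splines will do. Choose also a semialgebraic $C^m$ function $\psi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. By \eqref{eq:local} and Remark~\ref{rem:nonstationary}, for each small $\delta>0$,
\begin{equation}\label{eq:localised}
 \I_\sigma(\kappa)=\nu\kappa^N\sum_{\chi,S}\int_{X_\delta}e^{i\kappa S}\,\chi(t)\,\psi\bigl(|\nabla S|^2/\delta^2\bigr)\,\mathbf A\,dx\,dt+O(\kappa^{N-m}).
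\end{equation}
By Proposition~\ref{prop:weight}(ii), we may replace $\mathbf A$ by the first $m$ terms of its expansion without increasing the error. Their coefficients are integrable. They are subanalytic in $(t,y)$ because $a$ is rational, and so is the Jacobian $\prod y_j^{-1}$.

Lemmas~\ref{lem:subanalytic} and~\ref{lem:oscillatory} now apply to each of the resulting integrals. This gives \eqref{eq:expansion} for the chosen $p$, with finitely many frequencies, all lying in $\bigcup_S\overline{S(X_\delta)}$. By uniqueness, the coefficients do not depend on $p$, $m$, $\delta$ or the cutoffs. Letting $\delta\to0$ and using \eqref{eq:VS}, we see that every frequency with a non-zero coefficient lies in $\V_\sigma$.\qed

%==============================================================================
\section{Coefficients from hyperbolic shapes}\label{sec:coefficients}

The goal of this section is to prove Theorem~\ref{thm:coefficients}. Both kinds of contribution were found heuristically in \cite{HKS1}. Again $\kappa$ is real.

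\subsection{Simple solutions}

Let $z$ be a solution over $\Omega_\sigma$ with no real shapes, and let $N_+$ and $N_-$ count its positively and negatively oriented tetrahedra. The volume functional $t\mapsto\sum_\square\Lambda(\arg\omega(t)(\square))$ has Hessian
\[
 \mathbf H_{ij}=-\sum_{\square\in Q(\triang)}l_{E_i}(\square)\,l_{E_j}(\square)\cot\arg z(\square)
\]
at $z/|z|$, and $z$ is simple when $\mathbf H$ is invertible. In that case we set
\begin{equation}\label{eq:C}
 \mathcal C(z)=\nu\,(2\pi)^{(N+d)/2}\;\frac{\prod_\square|\sin\arg z(\square)|^{a(\square)-1/2}}{\sqrt{|\det\mathbf H|}}\;e^{\frac{i\pi}4(N_+-N_-+\sig\mathbf H)} .
\end{equation}
If $z$ is positively oriented, then $\mathbf H$ is negative definite \cite[Lemma~5.3]{FG}. So $z$ is simple, and
\begin{equation}\label{eq:positive}
 \mathcal C(z)\in e^{i\pi k/4}\,\RR_{>0}.
\end{equation}

\begin{lemma}\label{lem:simple}
A simple solution $z$ is a non-degenerate critical point of its local phase, in any chart. The stationary phase expansion of $\nu\kappa^N\iint e^{i\kappa S}\mathbf A\,dx\,dt$ at this point begins with $\mathcal C(z)\kappa^{k/2}e^{i\kappa\Vol(z)}$.
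\end{lemma}

\begin{proof}
The Hessian of $S$ in $x$ is diagonal with entries $\partial_x^2g=\Imag z_j'$, where $z_j'=1/(1-z_j)$. It is invertible and has signature $N_+-N_-$. Solving $\nabla_xS=0$ for $x$ gives the shapes whose arguments are those of $\omega(t)$, and by \eqref{eq:g-real} the value of $S$ there is the volume functional. So the Schur complement of the $x$-block is $\mathbf H$. The full Hessian thus has determinant $\det\mathbf H\cdot\prod\Imag z_j'$ and signature $N_+-N_-+\sig\mathbf H$.

Let $s,s',s''$ be the absolute values of the sines of the three angles of a tetrahedron. The sine rule gives $|z_j|=s'/s''$, $|1-z_j|=s/s''$ and $|\Imag z_j'|=s's''/s$. Hence
\[
 A_0\,|\Imag z_j'|^{-1/2}=s^{a-1/2}(s')^{a'-1/2}(s'')^{a''-1/2}.
\]
The stationary phase formula in $N+d$ variables now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}(i)]
An infinite set of solutions of volume $v$ would contain an asymptotic solution with distinct terms. This would converge to a simple solution, which is impossible because non-degenerate critical points are isolated. So there are finitely many.

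Choose small neighbourhoods of the corresponding critical points. By Lemma~\ref{lem:limits}(i), for small $\delta$ the set $X_\delta$ misses their boundaries, and outside them $S|_{X_\delta}$ stays a positive distance from $v$. Split the integrals in \eqref{eq:localised} accordingly. By Lemma~\ref{lem:oscillatory}, the outer parts have no terms of frequency $v$. The inner parts are ordinary stationary phase integrals, whose expansions are valid to an order tending to infinity with $m$. The weights $\chi$ at each solution add up to $1$, so Lemma~\ref{lem:simple} gives the leading term.
\end{proof}

\subsection{\texorpdfstring{$\ZZ_2$-taut structures}{Z2-taut structures}}

Let $\omega\in\Omega_\sigma$ be $\ZZ_2$-taut, and let $\square_j$ be the quads on which it equals $-1$. The shape assignments with $z/|z|=\omega$ are given by $z_j=-e^{-x_j}$ for $x\in\RR^N$. We define
\[
 F\colon\RR^N\to\RR^d,\qquad F(x)=\bigl(-\log|H_{E_i}(z)|\bigr)_{i=1}^d .
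\]
All derivatives of $F$ of positive order are bounded.

\begin{definition}\label{def:regular}
The structure $\omega$ is \emph{regular} if there is $c>0$ such that $|dF_x^\top\xi|\geq c|\xi|$ for all $\xi\in\RR^d$ and all $x$ with $|F(x)|\leq c$. In this case we put
\begin{equation}\label{eq:beta}
 \beta(\omega)=(2\pi)^d\nu\int_{\RR^N}\delta_0\bigl(F(x)\bigr)\prod_{j=1}^N|z_j|^{a(\square_j')}\,|1-z_j|^{a(\square_j)-1}\,dx .
\end{equation}
Here $\delta_0$ is the Dirac distribution, so the integral is the density at $0$ of the measure $F_*(\mathbf A_0\,dx)$.
\end{definition}

This is an integral over the real solutions of the edge equations, as predicted in \cite{GW}. The next proof shows in particular that the density is smooth near $0$.

\begin{lemma}\label{lem:taut}
Let $\omega$ be regular, and take it as the base point. If $\chi$ is smooth, equals $1$ near $t=0$, and has sufficiently small support, then
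\[
 \nu\int\chi(t)P(t)\,dt=\beta(\omega)\,\kappa^k+O(\kappa^{k-2}).
\]
Moreover, no solution lies over a point $t\neq0$ in the support of $\chi$.
\end{lemma}

\begin{proof}
We use the chart given by the quads $\square_j$, so that $\theta_j(0)=\pi$. Since $|\arg(1-z_j)|\leq|\theta_j-\pi|$, every local phase has gradient bounded below near $t=0$, except for the one with all $\theta_j'(0)=0$. Call that one $S$. It is odd in $t$, because $g(x,2\pi-\theta)=-g(x,\theta)$. By \eqref{eq:gradient} we have, uniformly in $x$,
\[
 \nabla_tS=F(x)+O(|t|^2),\qquad\nabla_xS=dF_x^\top t+O(|t|^3).
\]
For small $t$, it follows that $|\nabla_tS|\geq c/4$ where $|F|\geq c/2$, and that $|\nabla_xS|\geq c|t|/2$ where $|F|\leq c$. This proves the last assertion.

Let $\psi$ be a smooth function on $\RR^d$, supported in the ball of radius $c$ and equal to $1$ on the ball of radius $c/2$. By Remark~\ref{rem:nonstationary} we may insert the factor $\psi(F(x))$. We may also replace $\mathbf A$ by a long partial sum $\widetilde{\mathbf A}(t,x;h)$ of its expansion in $h=1/\kappa$. After the substitution $t=h\tau$, the integral becomes $\nu\kappa^kY(h)$, where
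\[
 Y(h)=\int_{\RR^d}\int_{\RR^N}e^{i\Sigma}\,\chi(h\tau)\,\psi(F(x))\,\widetilde{\mathbf A}(h\tau,x;h)\,dx\,d\tau,\qquad
 \Sigma=\frac{S(h\tau,x)}h=\int_0^1\tau\cdot\nabla_tS(sh\tau,x)\,ds .
\]
The function $\Sigma$ is smooth and even in $h$. On the support of the integrand, $|\nabla_x\Sigma|\geq c|\tau|/2$ and all $x$-derivatives of $\Sigma$ of positive order are $O(|\tau|)$. Differentiating the integrand in $h$ only introduces factors which, with their $x$-derivatives, grow polynomially in $\tau$. Integration by parts in $x$ therefore shows that the inner integral and its $h$-derivatives decay faster than any power of $|\tau|$, uniformly in $h$. So $Y$ is smooth near $h=0$.

We have $Y'(0)=0$, because $\Sigma$ is even in $h$, $\mathbf A_0$ is even in $t$, $\chi$ is constant near $0$, and $b_1$ vanishes at $t=0$. Finally,
\[
 Y(0)=\int_{\RR^d}\int_{\RR^N}e^{i\tau\cdot F(x)}\psi(F(x))\,\mathbf A_0(0,x)\,dx\,d\tau ,
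\]
and Fourier inversion gives $\nu Y(0)=\beta(\omega)$.
\end{proof}

If the factor $\psi$ is omitted from $Y(0)$, the inner integral is a product of Euler beta functions. This is how the Mellin--Barnes integrals of \cite{HKS1} arise.

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}(ii)]
Choose a smooth partition of unity on $\Omega_\sigma$, subordinate to charts, which contains a function as in Lemma~\ref{lem:taut} for each of the finitely many $\ZZ_2$-taut points. Over the supports of the remaining functions, every asymptotic solution converges to a simple solution. As in part~(i), there are finitely many of these, and by Lemma~\ref{lem:limits}(i) $|\nabla S|$ is bounded below away from them. The result follows from Remark~\ref{rem:nonstationary} and Lemmas~\ref{lem:simple} and~\ref{lem:taut}.
\end{proof}

%==============================================================================
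\section{Exponential growth along non-real rays}\label{sec:volume}

We now prove Theorem~\ref{thm:volume}. Near the geometric point, Laplace's method applies directly. Elsewhere, the integrand could be exponentially larger than the integral, so we first average it against a Gaussian in order to exploit its oscillation. This device is borrowed from analytic microlocal analysis \cite{Sj}.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:pointwise}
Fix $\phi\in[0,\frac\pi2)$. Let $\theta_1,\theta_2,\theta_3\in[-\pi,\pi]$ be the arguments of $\omega$ in one tetrahedron, and let $a_1,a_2,a_3$ be the values of $a$ there.
\begin{enumerate}[(i)]
\item Uniformly in $\omega$,
\[
 \log|\Psi|=K\sin\phi\sum_j\Lambda(\theta_j)-\frac\pi2K\cos\phi\Bigl(\sum_j|\theta_j|-\pi\Bigr)+O(\log K).
\]
\item Uniformly on compact subsets of the triangle $\{\theta_j>0,\ \sum\theta_j=\pi\}$,
\[
 \Psi=\sqrt{2\pi\kappa}\;e^{i\pi/4}\prod_j(\sin\theta_j)^{a_j-1/2}\;e^{i\kappa\sum_j\Lambda(\theta_j)}\bigl(1+O(K^{-1})\bigr).
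\]
\end{enumerate}
\end{lemma}

\begin{proof}
The modularity of the eta function gives $c_q=2\sqrt{\pi\kappa}\,e^{-\pi^2\kappa/4}(1+O(K^{-1}))$. For $|\theta|\leq\pi$, the Fourier series of the dilogarithm gives
\[
 \Li(e^{i\theta})-\Li(-e^{-i\theta})=\frac{\pi^2}4-\frac{\pi|\theta|}2+i\Lambda(\theta).
\]
Let $f(r)=\log(1-e^{i\theta-rh})$ and fix $s\in(0,1)$. Since $|1-e^{i\theta-rh}|\geq1-e^{-r\Real h}$, both $\int_0^s|f|$ and $\int_s^\infty|f'|$ are $O(\log K)$. Comparing $\sum_nf(n+s)$ with $\int_0^\infty f$, we get $\log(e^{i\theta}q^s;q)_\infty=-\kappa\Li(e^{i\theta})+O(\log K)$, and (i) follows. For $0<\theta<\pi$, Lemma~\ref{lem:EM} gives
\[
 G_q(q^ae^{i\theta})=(-2i\sin\theta)^{a-1/2}\,e^{\kappa(\pi^2/4-\pi\theta/2+i\Lambda(\theta))}\bigl(1+O(K^{-1})\bigr),
\]
and (ii) follows by multiplication.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}

Put $V=\Vol(M)$, and take $z^\geo/|z^\geo|$ as the base point of $\Omega^\geo$. Let $W$ be an open ball about $t=0$, so small that the closure of $2W$ embeds in $\Omega^\geo$ and consists of strict angle structures. Let $\gamma_K(t)=(K/2\pi)^{d/2}e^{-K|t|^2/2}$ and $P^\sharp=P*\gamma_K$. This function is periodic and has the same mean as $P$, so
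\[
 \I_M(\kappa)=\nu\int_WP^\sharp\,dt+\int_{\Omega^\geo\setminus W}P^\sharp\,d\omega .
\]
By \eqref{eq:modulus} and \eqref{eq:local}, we have $P=O(K^Ne^{C\phi K})$. Here and below, the positive constants $c$ and $C$ occurring in exponents do not depend on $\phi$. An error $O(e^{-cK+C\phi K})$ is therefore exponentially small once $\phi$ is small enough.

\Proofpart{Step 1:}{The main term.}
We have $\int_WP^\sharp=\int_{\RR^d}P\cdot(1_W*\gamma_K)$. The function $1_W*\gamma_K$ takes values in $[0,1]$, equals $1+O(e^{-cK})$ on $\frac12W$, and has integral $O(e^{-cK})$ outside $2W$. On $2W$, the integrand $P$ is given by Lemma~\ref{lem:pointwise}(ii). The volume functional is strictly concave there, with maximum $V$ at $t=0$. Since $\Real(i\kappa)=K\sin\phi>0$, Laplace's method gives, for each fixed small $\phi>0$,
\[
 \nu\int_WP^\sharp\,dt=\mathcal C(z^\geo)\,\kappa^{k/2}e^{i\kappa V}\bigl(1+O(K^{-1})\bigr).
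\]

\Proofpart{Step 2:}{Localisation.}
By the hypothesis and Proposition~\ref{prop:rigidity}, every asymptotic solution over $\Omega^\geo\setminus W$ has volume less than $V$. Only finitely many volumes occur, so they are at most $V-4\eta$ for some $\eta\in(0,V/4)$.

Fix finitely many charts such that each $s\in\Omega^\geo\setminus W$ lies in one of them, at distance at least $r_0>0$ from its boundary. By Lemma~\ref{lem:limits}(i), there is $\delta>0$ such that for all these $s$, all local phases $S$ in \eqref{eq:local}, and all $p=(s,\xi)$ with $\xi\in\RR^N$,
\[
 |\nabla S(p)|\leq\delta\quad\Longrightarrow\quad\Vol(z(p))\leq V-3\eta .
\]
The functions $\Vol(z(\cdot))$ and $\nabla S$ are uniformly Lipschitz. Choose $r<r_0$ so that they change by at most $\eta$ and $\delta/2$, respectively, over distances at most $r$.

We insert into \eqref{eq:local} a normalised Gaussian in $x-\xi$, integrated over $\xi$, and discard the Gaussian tails. For small $\phi$ this gives
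\[
 P^\sharp(s)=K^N\Bigl(\frac K{2\pi}\Bigr)^{(N+d)/2}\sum_S\int_{\RR^N}Z(s,\xi)\,d\xi+O(e^{-cK}),
\]
where, with $w=(t,x)$,
\[
 Z(p)=\int_{|w-p|\leq r}\exp\Bigl(iKS_\phi(w)-\tfrac K2(w-p)^2\Bigr)\mathbf A(w;\kappa)\,dw .
\]

\Proofpart{Step 3:}{Estimating $Z$.}
If $|\nabla S(p)|\leq\delta$, then \eqref{eq:modulus} gives
\[
 Z(p)=O\bigl(e^{-\epsilon|\xi|}\,e^{K\phi(V-2\eta)+CK\phi^2}\bigr).
\]
Otherwise let $\mathbf n=\nabla S(p)/|\nabla S(p)|$, so that $\nabla S\cdot\mathbf n\geq\delta/2$ on the ball of integration. Fix a smooth function $\chi\colon\RR^{d+N}\to[0,1]$, supported in the open ball of radius $r$ and equal to $1$ on the ball of radius $r/2$. The integrand is holomorphic, so we may deform the contour to
\[
 w\mapsto w+i\varrho\,\chi(w-p)\,\mathbf n
\]
for a small $\varrho>0$ independent of $p$. The second derivatives of $S$ are bounded near the real domain. So on the new contour, the real part of $iS-\frac12(\,\cdot-p)^2$ is at most
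\[
 -\tfrac12\delta\varrho\chi+C\varrho^2\chi^2-\tfrac12|w-p|^2\leq-\min\bigl(\tfrac14\delta\varrho,\tfrac18r^2\bigr),
\]
provided that $\varrho\leq\delta/4C$. By \eqref{eq:rotation}, $S_\phi-S=O(\phi)$ on this contour. Hence $Z(p)=O(e^{-\epsilon|\xi|}e^{-cK})$ for small $\phi$.

Combining the two cases, we obtain $P^\sharp=O(e^{K(V-\eta)\sin\phi})$ on $\Omega^\geo\setminus W$, for each sufficiently small $\phi>0$. Together with Step~1, this proves \eqref{eq:volume}.

\Proofpart{Step 4:}{The cases (a) and (b).}
In case~(a) the triangulation is geometric by Lemma~\ref{lem:large-volume}. A degenerate asymptotic solution has volume at most $(N-1)v_3<V$.

In case~(b), cut each octahedron into four tetrahedra around a diagonal. A regular ideal octahedron has volume $v_8=8\Lambda(\pi/4)>3v_3$. Consider these four tetrahedra in an asymptotic solution. If one of them has non-positive limiting volume, their total is at most $3v_3$. Otherwise their limiting angles $\theta_1,\dotsc,\theta_4$ at the diagonal lie in $(0,\pi)$, and the edge equation forces their sum to be $2\pi$. An ideal tetrahedron with an angle $\theta$ has volume at most $2\Lambda(\theta/2)$, and $\Lambda$ is concave on $[0,\frac\pi2]$, so the total is at most $v_8$. Thus no cell exceeds its regular volume, and a cell containing a degenerating tetrahedron falls strictly short of it.

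\Proofpart{Step 5:}{Regular tetrahedra.}
Suppose that all tetrahedra are regular, and fix any $\phi\in(0,\frac\pi2)$. In Lemma~\ref{lem:pointwise}(i) we always have $\sum\Lambda(\theta_j)\leq v_3$ and $\sum|\theta_j|\geq\pi$, and both are equalities only when all $\theta_j=\frac\pi3$. By compactness, $P$ itself is exponentially smaller than $e^{KV\sin\phi}$ outside $W$. Laplace's method applied to $\nu\int_WP\,dt$ then gives \eqref{eq:volume}.\qed

%==============================================================================
\section{Examples: two knots and the cyclic covers of the figure-eight knot complement}\label{sec:examples}

We shall use the following remark several times. The three shapes of a tetrahedron have imaginary parts of the same sign, and they are never all close in argument to $\pi$. So if an asymptotic solution lies over $\omega$, then no two values of $\omega$ in a tetrahedron lie in opposite open half-planes, and if $\omega$ is real then it is $\ZZ_2$-taut.

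\subsection{The figure-eight knot}

The standard triangulation has two shapes $z$ and $w$. By \cite[Chapter~4]{Th},
\begin{equation}\label{eq:fig8}
 H_E=z(z-1)w(w-1),\qquad H_\mu=w(1-z),\qquad H_\lambda=z^2(1-z)^2 .
\end{equation}
We take $a=\frac13$ on all quads. The vector $l_E$ is $(1,1,-2)$ in each tetrahedron, and $\nu=1/2\pi$. The space $\SAS_0(\triang)$ consists of two circles $\Omega_\pm$, on which the values of $\omega$ at the quads of $z,z',w,w'$ are $e^{it},\pm e^{it},\pm e^{it},e^{it}$. The geometric component is $\Omega_+$.

The only $\ZZ_2$-taut point of $\Omega_+$ is $t=0$. There $z,w\in(0,1)$ and $|H_E|\leq\frac1{16}$, so this point is regular with $\beta=0$. Over $t=\pm\frac\pi2$ both shapes would tend to $\infty$, which the edge equation forbids. Over any other non-real point an asymptotic solution is non-degenerate, with $z=w=e^{it}/(2\cos t)$, and the edge equation gives $t=\pm\frac\pi3$. Here $\mathbf H=\mp4\sqrt3$, and Theorem~\ref{thm:coefficients}(ii) yields
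\[
 \I_{4_1}(\kappa)=\frac{2\sqrt{2\pi\kappa}}{3^{3/4}}\cos\Bigl(\kappa\Vol(4_1)+\frac\pi4\Bigr)+O(\kappa^{-1/2}).
\]
This proves \eqref{eq:conjecture} for the figure-eight knot.

Over $\Omega_-$, all asymptotic solutions lie over the two $\ZZ_2$-taut points. They correspond to $z<0$, $w>1$ and to $z>1$, $w<0$. Both are regular, since the derivative of $F$ in the coordinate of the negative shape has modulus at least $1$. Put $e^u=z(z-1)$. The measure in \eqref{eq:beta} belonging to the first tetrahedron is $|z(1-z)|^{-2/3}|dz|=e^{u/3}(1+4e^u)^{-1/2}du$, and similarly for the second. So the integral over $\Omega_-$ is $2\beta\kappa+O(\kappa^{-1/2})$, where
\[
 \beta=\int_\RR\frac{du}{\sqrt{17+8\cosh u}}=1.4006\ldots
\]

\begin{remark}
Garoufalidis and Wheeler \cite{GW} study the sum of the $q$-series 3D-indices over all classes in $H_1(\partial M;\ZZ)$. For $4_1$ they find a linear term which is absent from \cite{HKS1}, and they leave the discrepancy unexplained. It is accounted for by the obstruction classes. Expand each tetrahedral weight as the generating series of the tetrahedron index \cite[Theorem~2.5(b)]{GK}. Averaging over the whole of $\SAS_0(\triang)$ retains exactly the products of edge and peripheral holonomies, and so produces their series, in the variable $q^2$. That series is therefore the \emph{mean} of the functions $\I_\sigma$, and Theorem~\ref{thm:expansion} applies to it as well. For $4_1$, its linear term is $\beta\kappa$. In the variable $\tau=i/(\pi\kappa)$ of \cite{GW} this is $(\beta/\pi)\,i/\tau$, and $\beta/\pi=0.4458\ldots$ is the constant found there numerically.
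\end{remark}

\subsection{\texorpdfstring{The knot $5_2$}{The knot 5-2}}

The complement of $5_2$ has a geometric triangulation with three tetrahedra, whose edge equations can be written as
\begin{equation}\label{eq:52}
 z_1z_2=z_3^2,\qquad(1-z_1)(1-z_2)(1-z_3)=z_3^2 ,
\end{equation}
with $z_1=z_2=z_3$ at the complete structure; see \cite{AK,GW}. On $\Omega^\geo$ we have $\omega(\square_1)=\omega(\square_2)=\omega(\square_3)$ and $\omega(\square_1')=\omega(\square_2')$. Indeed, these relations hold at the geometric point and are preserved by the leading--trailing deformations of both equations.

A non-real solution over $\Omega^\geo$ therefore has $z_1=z_2=z_3$. It is $z^\geo$ or its conjugate, and is simple.

Now consider a degenerate asymptotic solution. We claim that some $z_j$ tends to $1$. If not, the numbers $\xi_j=\log|z_j|$ satisfy $\xi_1+\xi_2=2\xi_3+O(1)$ and $\sum\max(\xi_j,0)=2\xi_3+O(1)$, which forces all of them to be bounded. So the claim holds, and all $\omega(\square_j)=1$. By \eqref{eq:52}, $z_1$ and $z_2$ cannot both tend to $1$. Hence $\omega$ is real on one of the first two tetrahedra, then on both, and then on the third by the second equation. Thus $\omega$ is $\ZZ_2$-taut.

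It remains to check regularity. The matrix $dF$ extends continuously to $[-\infty,\infty]^3$, so it suffices to show that it has rank two at every limit of points with $F\to0$. Put $s_j=z_j/(1-z_j)$. After a fixed change of basis, the columns of $dF$ are non-zero multiples of $(1,s_1)$, $(1,s_2)$ and $(-2,s_3+2)$, except that a column with $z_j=1$ is a non-zero multiple of $(0,1)$. At a degenerate limit, some but not all of the $z_j$ equal $1$, so the rank is two. At a real solution, rank one would force $z_1=z_2$. Then $z_3=z_1$, as the shapes have the same sign, and finally $z_1=-2$, which violates \eqref{eq:52}.

Theorem~\ref{thm:coefficients}(ii) now proves \eqref{eq:conjecture} for this knot:
\[
 \I_{5_2}(\kappa)=\beta\kappa+2\,|\mathcal C(z^\geo)|\sqrt\kappa\,\cos\Bigl(\kappa\Vol(5_2)+\frac\pi4\Bigr)+O(\kappa^{-1/2}).
\]
Since $\Vol(5_2)=2.828\ldots>2v_3$, Theorem~\ref{thm:volume} applies too.

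\subsection{Proof of Theorem~\ref{thm:counterexample}}

The manifold $M_n$ is a once-punctured torus bundle, triangulated by $N=2n$ regular ideal tetrahedra. It contains no closed essential surface \cite{CJR,FH}. A curve of boundary-parabolic characters would produce such a surface, by Culler--Shalen theory for $\PSLC$ \cite[\S4]{BZ}. Hence $\mathcal X^\geo$ is finite.

\Proofpart{Step 1:}{An incomplete solution.}
For $0\leq\gamma\leq2\pi/n$, put $b=\sqrt{\sin^2\gamma+\cos\gamma-1/4}$ and
\[
 z=\tfrac12+i(b-\sin\gamma),\qquad w=\tfrac12+i(b+\sin\gamma).
\]
These shapes are positively oriented, and $w\bar z=e^{i\gamma}$. So \eqref{eq:fig8} gives $H_E=1$, $H_\mu=e^{i\gamma}$ and $H_\lambda=|z|^4$. They describe the familiar cone-manifold structure on $S^3$ with cone angle $\gamma$ along the figure-eight knot. Take $\gamma=2\pi/n$ and lift the shapes to a solution $\tilde z$ on $M_n$. Its completion is the closed branched cover, so $\Vol(\tilde z)=V_n$.

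\Proofpart{Step 2:}{Its obstruction class.}
Let $\tilde\mu$ be the preimage of $\mu$ and let $\tilde\lambda$ be a lift of $\lambda$. The angles of $\tilde z$ form an angle structure $\tilde\alpha$ with angle-holonomies $(2\pi,0)$ along $(\tilde\mu,\tilde\lambda)$. The vector $l_{\tilde\lambda}$ has angle-holonomies $(\pm2,0)$ by \cite[Lemma~4.4]{FG}, so
\[
 \tilde\alpha-\alpha\mp\pi l_{\tilde\lambda}\in\TAS_0(\triang).
\]
By \cite[Remark~3.16, Lemma~3.17 and Theorem~3.19(ii)]{HKS2}, the leading--trailing deformation of a curve which is trivial in $H_1(M_n;\ZZ_2)$ is congruent modulo $2$ to an integer combination of the vectors $l_E$. This applies to $\tilde\lambda$, which bounds a fibre. Therefore $e^{i\tilde\alpha}\in\Omega^\geo$, and $\tilde z$ is a solution over $\Omega^\geo$.

\Proofpart{Step 3:}{Its volume.}
For a shape with real part $\frac12$ we have $dD(z)=-2\log|z|\,d\arg z$. Since $|zw|=1$ and $\arg w-\arg z=\gamma$, the derivative of $D(z)+D(w)$ with respect to $\gamma$ is $-\log|w|^2$, which is negative for $\gamma>0$. Moreover,
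\[
 \cosh\log|w|^2=\tfrac12\bigl(|z|^2+|w|^2\bigr)=1+2\sin\tfrac\gamma2\sin\tfrac{3\gamma}2\leq1+\tfrac32\gamma^2\leq\cosh(\sqrt3\,\gamma).
\]
Integrating from $0$ to $2\pi/n$ and multiplying by $n$, we find
\[
 0<Nv_3-V_n\leq\frac{2\sqrt3\,\pi^2}n .
\]
For $n\geq34$ the right-hand side is less than $1.006<v_3$. Thus $(N-1)v_3<V_n<Nv_3=\Vol(M_n)$, and by Lemma~\ref{lem:large-volume} no boundary-parabolic representation has volume $V_n$.

\Proofpart{Step 4:}{No cancellation.}
Since $V_n>(N-1)v_3$, in an asymptotic solution of volume $V_n$ every tetrahedron has positive limiting volume. The limit is therefore a positively oriented solution, and so it is simple. By Theorem~\ref{thm:coefficients}(i), the coefficient of $\sqrt\kappa\,e^{i\kappa V_n}$ is the sum of $\mathcal C$ over the solutions of this volume. The sum includes $\tilde z$, and all its terms have argument $\pi/4$ by \eqref{eq:positive}. Hence it is non-zero. By uniqueness of expansions, $\I_{M_n}$ satisfies no formula of the form \eqref{eq:conjecture}, even with error $o(\sqrt\kappa)$.\qed

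%==============================================================================
\begin{thebibliography}{99}

\bibitem{AK} J.~E.~Andersen and R.~Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. \textbf{330} (2014).

\bibitem{BZ} S.~Boyer and X.~Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998).

\bibitem{CCMRS} R.~Cluckers, G.~Comte, D.~J.~Miller, J.-P.~Rolin and T.~Servi, \emph{Integration of oscillatory and subanalytic functions}, Duke Math. J. \textbf{167} (2018); arXiv:1601.01850.

\bibitem{CM} R.~Cluckers and D.~J.~Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156} (2011); arXiv:0911.4373.

\bibitem{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000).

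\bibitem{CT} F.~Costantino and D.~Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008).

\bibitem{CJR} M.~Culler, W.~Jaco and H.~Rubinstein, \emph{Incompressible surfaces in once-punctured torus bundles}, Proc. London Math. Soc. \textbf{45} (1982).

\bibitem{DGG} T.~Dimofte, D.~Gaiotto and S.~Gukov, \emph{3-manifolds and 3d indices}, Adv. Theor. Math. Phys. \textbf{17} (2013).

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996).

\bibitem{FH} W.~Floyd and A.~Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982).

\bibitem{Fr} S.~Francaviglia, \emph{Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds}, Int. Math. Res. Not. (2004); arXiv:math/0305275.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. \textbf{541} (2011); arXiv:1004.0440.

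\bibitem{GK} S.~Garoufalidis and R.~Kashaev, \emph{A meromorphic extension of the 3D index}, Res. Math. Sci. \textbf{6} (2019); arXiv:1706.08132.

\bibitem{GW} S.~Garoufalidis and C.~Wheeler, \emph{Periods, the meromorphic 3D-index and the Turaev--Viro invariant}, arXiv:2209.02843.

\bibitem{Ge} H.~Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{HKS1} C.~D.~Hodgson, A.~J.~Kricker and R.~M.~Siejakowski, \emph{On the asymptotics of the meromorphic 3D-index}, arXiv:2109.05355.

\bibitem{HKS2} C.~D.~Hodgson, A.~J.~Kricker and R.~M.~Siejakowski, \emph{Circle-valued angle structures and obstruction theory}, arXiv:2303.04380.

\bibitem{Luo} F.~Luo, \emph{Volume optimization, normal surfaces, and Thurston's equation on triangulated 3-manifolds}, J. Differential Geom. \textbf{93} (2013); arXiv:0903.1138.

\bibitem{MW} S.~Ming and B.~Wu, \emph{Adjoint Reidemeister torsion from hyperbolic gluing equations}, arXiv:2609.29299.

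\bibitem{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{Th} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Wong} K.~H.~Wong, \emph{On the Kashaev--Luo--Vartanov partition function for cusped 3-manifolds: asymptotics and a squared norm property}, arXiv:2609.33922.

\end{thebibliography}

\end{document}
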